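\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\mathcal{H}^{d-1}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\Sym}{\mathbb{M}^{d\times d}_{\rm sym}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ad}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Phase-field fracture with a tension--compression split]{The sharp-crack limit of phase-field energies with a tension--compression split}
\author{Claude}
\date{Autonomous unpublished manuscript}

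\begin{abstract}
We identify the $\Gamma$-limit of phase-field energies for brittle fracture in which damage degrades only a part of the linear elastic energy. For the spectral and the no-tension splits we show, in every space dimension, that the limit is Griffith's energy restricted to displacements whose cracks open in the normal direction. In the plane the result holds for an arbitrary closed convex cone of admissible jumps. Displacements need not be bounded, and Dirichlet conditions are allowed. We also prove that local minimizers of the constrained Griffith energy have an essentially closed jump set. As in \cite{CFS}, the Korn inequality of \cite{CCS} takes the place of truncation. We deduce from it that, under a unilateral constraint, the opening of a small crack is controlled by the elastic energy around it.
\end{abstract}
\maketitle

\section{Introduction}

Phase-field models are the usual way of computing with the variational theory of brittle fracture \cite{FM}. The crack is replaced by a function $v$ which is close to $1$ in the sound material and drops to $0$ in a layer of width $\eps$ \cite{BFM}. The passage $\eps\to0$ is justified by $\Gamma$-convergence. For scalar problems this is due to {\sc Ambrosio and Tortorelli} \cite{AT}. In linear elasticity it was carried out in increasing generality in \cite{Cha, Iur, CC}, the last two works being set in the space $GSBD$ of {\sc Dal Maso} \cite{DM}.

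In these theorems $v$ multiplies the whole elastic energy. Such a model does not tell tension from compression, and it lets the lips of a crack pass through each other. In applications one therefore splits the elastic density as $\psi=\psi^++\psi^-$ and uses energies like
\begin{equation}\label{eq:intro1}\tag{1}
\int_\Omega \Big((v^2+\eta_\eps)\,\psi^+(e(u))+\psi^-(e(u))+\frac{(1-v)^2}{4\eps}+\eps|\nabla v|^2\Big)\dx ,
\end{equation}
where $e(u)$ is the symmetrized gradient of the displacement and $\eta_\eps\ge0$ is a small residual stiffness. One of the most widely used choices is the \emph{spectral split} of {\sc Miehe, Welschinger, and Hofacker} \cite{MWH}, in which $\psi^\pm$ are built from the positive and the negative eigenvalues of the strain. Others are the no-tension split \cite{FRC}, the volumetric--deviatoric splits \cite{AMM, LRC}, and splits of Drucker--Prager type \cite{DLM}. In a fully damaged layer, only strains in the cone $K=\{\psi^-=0\}$ are free of charge. One thus expects \eqref{eq:intro1} to converge to
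\begin{equation}\label{eq:intro2}\tag{2}
\int_\Omega\psi(e(u))\dx+\hd(J_u),\qquad\text{subject to } [u]\odot\nu_u\in K \text{ on } J_u,
\end{equation}
where $J_u$ is the jump set, $\nu_u$ its normal, and $[u]$ the jump.

The closest result is by {\sc Chambolle, Conti, and Francfort} \cite{CCF}. They proved this convergence for the volumetric--deviatoric split, in dimension two and at bounded displacements. We are not aware of a $\Gamma$-convergence theorem for the spectral split in any dimension. The difficulty lies in the upper bound. Without a constraint, one first approximates $u$ by functions with a regular crack. The density results \cite{Cha, Iur, CC} do so by adding small cracks across which the jump has an uncontrolled direction. For the spectral split the constraint says that $[u]$ is a nonnegative multiple of $\nu_u$, which leaves no room for such errors.

We prove the convergence of \eqref{eq:intro1} to \eqref{eq:intro2} in two situations (Theorem~\ref{th:main}). In the first, the dimension is arbitrary and $K$ is \emph{unilateral}: $M\xi\cdot\xi\ge0$ for all $M\in K$ and all $\xi$ in some open set of directions. This settles the problem for the spectral and the no-tension splits. In the second, $d=2$ and $K$ is arbitrary. In both situations we also extend to \eqref{eq:intro2} the closedness of the jump set of minimizers (Theorem~\ref{th:strong}). Without constraint this is due to \cite{DGCL} in the scalar case and to \cite{CFI2, CCI} in linear elasticity.

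We start from an idea of {\sc Crismale, Friedrich, and Solombrino} \cite{CFS}. In their proof of integral representation in $GSBD^p$, the Korn inequality of {\sc Cagnetti, Chambolle, and Scardia} \cite{CCS} does the job that truncation does in $BV$. On a ball containing little crack, $u$ is exchanged for a Sobolev function $w$ which differs from it only on a small set $\omega$, and cut-off arguments are applied to $w$. Under a constraint this exchange is not directly available, because gluing $w$ to $u$ across $\omega$ produces inadmissible jumps. We overcome this in two ways.
\begin{itemize}
\item If $K$ is unilateral, then $u\cdot\xi$ is monotone along lines of direction $\xi$, up to an $L^p$ error. This carries the Korn estimate from the complement of $\omega$ into $\omega$. We obtain an inequality with no exceptional set, together with a bound for the jump part of the strain (Theorem~\ref{th:unikorn}). No exchange is then needed, and a plain mollification of $u$ is a recovery sequence.
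\item If $d=2$, most circles miss $\omega$. The exchange can be made along these circles without creating any jump (Lemma~\ref{lem:circles}).
\end{itemize}

Several ingredients have precedents. One-sided bounds along lines give the local boundedness of monotone maps \cite{AA}, and they are used for two-well rigidity in \cite{CS, JL}. The combination of smoothing with a distinction between regions of low and high crack density comes from \cite{CCF, CC}. The removal of small cracks in the plane without new jumps was introduced, by a different construction, in \cite{CFI1}, and it was applied under a divergence constraint in \cite{BCGN}. An approximation theorem for scalar functions with oriented jumps is proved in \cite{CDZ}. Our method does not reach the volumetric--deviatoric and Drucker--Prager splits in dimension $d\ge3$; see Remark~\ref{rem:rod}.

Section~\ref{sec:main} contains the statements and Section~\ref{sec:prel} the preliminaries. In Section~\ref{sec:strategy} we reduce the $\Gamma$-convergence theorem to a smoothing lemma. This lemma is proved for unilateral cones in Section~\ref{sec:uni} and in the plane in Section~\ref{sec:plane}. Section~\ref{sec:strong} deals with the jump set of minimizers.

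\section{The $\Gamma$-convergence result}\label{sec:main}

Let $d\ge2$, $1<p<\infty$, and let $\Omega\subset\R^d$ be open and bounded. We write $B_r(x)$ for open balls, $B_r=B_r(0)$, $|E|$ for the Lebesgue measure, and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The space $GSBD^p$ is recalled in Section~\ref{sec:prel}. The Dirichlet condition is given by a function $u_0\in W^{1,p}(\R^d;\R^d)$ and is imposed on an open, possibly empty, set $D\subset\Omega$. We make the following assumptions.
\begin{itemize}
\item[(H$_1$)] $\psi,\psi^-\colon\Sym\to[0,\infty)$ are convex and positively $p$-homogeneous, $\psi$ vanishes only at $0$, and $\psi^+:=\psi-\psi^-\ge0$.
\item[(H$_2$)] With $K:=\{\psi^-=0\}$, there is $\alpha>0$ such that $\psi^-\ge\alpha\dist^p(\cdot,K)$.
\item[(H$_3$)] $g\colon[0,1]\to[0,1]$ is continuous and nondecreasing, vanishes exactly at $0$, and $g(1)=1$. The function $V\colon[0,1]\to[0,\infty)$ is continuous and vanishes exactly at $1$.
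\item[(H$_4$)] Each point of $\overline\Omega$ has a neighborhood $U$ and a vector $n$ such that $(U\cap\overline\Omega)+hn\subset\Omega$ and $(U\cap\overline D)+hn\subset D$ for all small $h>0$.
\end{itemize}
The set $K$ is a closed convex cone. We call it \emph{unilateral} if there is a nonempty relatively open set $\Xi\subset\Sd$ such that
\begin{equation}\label{eq:uni}
M\xi\cdot\xi\ge0\qquad\text{for all }M\in K,\ \xi\in\Xi.
\end{equation}

We now define the admissible displacements. For $U$ open and bounded, $u\in GSBD^p(U)\cap L^p(U;\R^d)$, and $\varphi\in C_c^\infty(U)$, let
\[
M_u(\varphi):=-\int_U\big(\nabla\varphi\odot u+\varphi\,e(u)\big)\dx .
\]
Thus $M_u$ is the distributional strain minus the elastic strain $e(u)$. We denote by $\Ad(U)$ the set of those $u$ for which $M_u(\varphi)\in K$ whenever $\varphi\ge0$. If $K$ is unilateral, Lemma~\ref{lem:adm} below shows that $\Ad(U)$ consists of the functions $u\in GSBD^p(U)\cap L^p(U;\R^d)$ with
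\[
u\in SBD_{\rm loc}(U)\qquad\text{and}\qquad[u]\odot\nu_u\in K\quad\hd\text{-a.e.\ on }J_u .
\]

For $u\in W^{1,p}(\Omega;\R^d)$ and $v\in H^1(\Omega;[0,1])$ with $u=u_0$ and $v=1$ in $D$, we set
\[
\F_\eps(u,v):=\int_\Omega\Big((g(v)+\eta_\eps)\psi^+(e(u))+\psi^-(e(u))+\frac{V(v)}{\eps}+\eps|\nabla v|^2\Big)\dx .
\]
For $u\in\Ad(\Omega)$ with $u=u_0$ in $D$, and $v=1$, we set
\[
\F(u,v):=\int_\Omega\psi(e(u))\dx+G_c\,\hd(J_u),\qquad G_c:=4\int_0^1\sqrt{V(s)}\dd s .
\]
Both functionals are $+\infty$ elsewhere.

\begin{theorem}[Sharp-crack limit]\label{th:main}
Assume {\rm(H$_1$)--(H$_4$)}, let $\eta_\eps\ge0$, and suppose that one of the following holds:
\begin{itemize}
\item[(U)] $K$ is unilateral and $\eta_\eps=o(\eps^{p-1})$;
\item[(P)] $d=2$ and $\eta_\eps=O(\eps^p)$.
\end{itemize}
Then $\F_\eps$ $\Gamma$-converges to $\F$ in $L^p(\Omega;\R^d)\times L^1(\Omega)$ as $\eps\to0$.
\end{theorem}

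\begin{corollary}[Convergence of minimizers]\label{cor:min}
In the setting of Theorem~\ref{th:main}, let $\bar u\in L^p(\Omega;\R^d)$, $\beta\ge0$, and $\mathcal L(u):=\beta\int_\Omega|u-\bar u|^p\dx$. Suppose that $\beta>0$, or that $K$ is unilateral and $\Omega\setminus D\subset\subset\Omega$. Then $\inf(\F_\eps+\mathcal L)\to\min(\F+\mathcal L)$. Every sequence of almost minimizers has a subsequence converging in $L^1$ to a minimizer of $\F+\mathcal L$.
\end{corollary}

For $A$ Borel, let $\G(u,A):=\int_A\psi(e(u))\dx+G_c\hd(J_u\cap A)$. We call $u\in\Ad(U)$ a \emph{local minimizer} if $\G(u,A)\le\G(z,A)$ whenever $A\subset\subset U$ is open and $z\in\Ad(U)$ agrees with $u$ outside a compact subset of $A$.

\begin{theorem}[Closedness of the crack]\label{th:strong}
Let $p=2$ and let $\psi$ be a positive definite quadratic form. Suppose that $K$ is unilateral or that $d=2$. If $u\in\Ad(U)$ is a local minimizer, then $\hd(U\cap\overline{J_u}\setminus J_u)=0$ and $u$ is smooth in $U\setminus\overline{J_u}$.
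\end{theorem}

\begin{remark}
(i) The spectral split corresponds to $p=2$ and
\[
\psi^\pm(A)=\tfrac\lambda2(\tr A)_\pm^2+\mu|A_\pm|^2,\qquad\lambda\ge0,\ \mu>0,
\]
where $A_\pm$ are the positive and negative parts of $A$. Here $K$ is the cone of positive semidefinite matrices, and \eqref{eq:uni} holds with $\Xi=\Sd$. The constraint reads $[u]=|[u]|\,\nu_u$. In particular, sliding cracks have infinite energy in the limit.

(ii) Given any closed convex cone $K$ and a positive definite quadratic form $\psi$, the choice $\psi^-(A)=\min_{M\in K}\psi(A-M)$ satisfies (H$_1$)--(H$_2$). For the positive semidefinite cone this is the no-tension split, which falls under (U). Other cones give the splits of \cite{AMM, LRC, DLM}, which fall under (P) in the plane. Case (P) needs no $L^\infty$ bound, but it asks more of $\eta_\eps$ than the usual condition $\eta_\eps=o(\eps^{p-1})$.

(iii) Assumption (H$_4$) holds if $\Omega$ is Lipschitz and $D=\emptyset$. It holds if $\Omega$ is a ball and $D=\Omega\setminus\overline{\Omega_0}$ for a Lipschitz body $\Omega_0\subset\subset\Omega$. It also holds for a Lipschitz cylinder $\Omega=\Sigma\times(-2,2)$ with grips $D=\Sigma\times\{1<|x_d|<2\}$. Cracks along $\Omega\cap\partial D$ are allowed and are subject to the constraint.

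(iv) For unilateral $K$ and quadratic $\psi$, Corollary~\ref{cor:min} with $\beta=0$ and Theorem~\ref{th:strong} give a solution of the Dirichlet problem whose crack is essentially closed inside the body.
\end{remark}

\section{Preliminaries}\label{sec:prel}

\subsection{$GSBD$ functions and admissible displacements}
We refer to \cite{ACD} for $BD$ and $SBD$, and to \cite{DM} for $GSBD$. A function $u\in GSBD(U)$ has an approximate symmetric gradient $e(u)$ and a countably $\hd$-rectifiable jump set $J_u$. It belongs to $GSBD^p(U)$ if $e(u)\in L^p$ and $\hd(J_u)<\infty$. For $\xi\in\Sd$ and a.e.\ $y\in\xi^\perp$, the slice $t\mapsto u(y+t\xi)\cdot\xi$ lies in $SBV_{\rm loc}$ and has approximate derivative $e(u)\xi\cdot\xi$. It jumps exactly where the line meets $J_u^\xi:=\{x\in J_u:[u]\cdot\xi\ne0\}$; see \cite[Theorems 8.1 and 9.1]{DM}. We use the following case of \cite[Theorem 11.3]{DM}.

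\begin{theorem}[Compactness]\label{th:comp}
Let $u_j\in GSBD^p(U)$ be such that $\|u_j\|_{L^p}+\|e(u_j)\|_{L^p}+\hd(J_{u_j})$ is bounded. Then, along a subsequence, $u_j\to u\in GSBD^p(U)$ in $L^1$ and $e(u_j)\rightharpoonup e(u)$ in $L^p$.
\end{theorem}

\begin{lemma}[Admissible displacements]\label{lem:adm}
{\rm(i)} $\Ad(U)$ is a convex cone containing $W^{1,p}(U;\R^d)$. If $u\in\Ad(U)$ and $\varphi\ge0$ is Lipschitz, then $\varphi u\in\Ad(U)$, $e(\varphi u)=\varphi e(u)+\nabla\varphi\odot u$, and $J_{\varphi u}\subset J_u\cap\supp\varphi$ up to an $\hd$-null set.

{\rm(ii)} A function $u\in GSBD^p\cap L^p\cap SBD_{\rm loc}$ belongs to $\Ad(U)$ if and only if $[u]\odot\nu_u\in K$ holds $\hd$-a.e.\ on $J_u$.

{\rm(iii)} If $K$ contains no line, in particular if $K$ is unilateral, then $\Ad(U)\subset SBD_{\rm loc}(U)$.
\end{lemma}

\begin{proof}
(i) The map $u\mapsto M_u$ is linear and vanishes on Sobolev functions. The formulas for $e(\varphi u)$ and $J_{\varphi u}$ follow by slicing. By mollification, $M_u(\zeta)\in K$ also for Lipschitz $\zeta\ge0$ with compact support, and $M_{\varphi u}(\zeta)=M_u(\varphi\zeta)$.

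(ii) In this case $M_u$ is the measure $\mathrm E^ju:=[u]\odot\nu_u\,\hd\lfloor J_u$. The claim follows by differentiation of measures.

(iii) If $K$ contains no line, there is $L\in\Sym$ with $|M|\le L:M$ on $K$. Then $L:M_u$ is a nonnegative distribution, hence a Radon measure, and it dominates $M_u$. So $u\in BD_{\rm loc}(U)$. Since its slices are in $SBV_{\rm loc}$, we get $u\in SBD_{\rm loc}(U)$ by \cite[Proposition 4.7]{ACD}. Finally, a quadratic form vanishing on $\Xi$ is zero, so a unilateral cone contains no line.
\end{proof}

We fix a radial mollifier $\rho\ge0$, supported in $B_1$ and positive on $\overline{B_{1/2}}$, and let $\rho_r=r^{-d}\rho(\cdot/r)$. For $u\in\Ad(U)$ and $B_r(x)\subset U$ we have
\begin{equation}\label{eq:moll}
e(u*\rho_r)(x)-(e(u)*\rho_r)(x)=M_u(\rho_r(x-\cdot))\in K .
\end{equation}
Since $(\psi^-)^{1/p}$ is the gauge of a convex set, it is subadditive. Hence
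\begin{equation}\label{eq:mono}
\psi^-(A+M)\le\psi^-(A)\qquad\text{for }A\in\Sym,\ M\in K .
\end{equation}

\subsection{Korn's inequality and the cut-off formula}
A \emph{rigid motion} is an affine map $a$ with $e(a)=0$. The next result is proved in \cite{CCS}; see \cite[Section 3.2]{CFS} for this formulation.

\begin{theorem}[Korn inequality for small jump sets]\label{th:korn}
There is $c=c(d,p)$ with the following property. For every $u\in GSBD^p(B_R)$ there are a set of finite perimeter $\omega\subset B_R$, a function $w\in W^{1,p}(B_R;\R^d)$ with $w=u$ in $B_R\setminus\omega$, and a rigid motion $a$, such that
\begin{align*}
&\hd(\partial^*\omega)+|\omega|^{(d-1)/d}\le c\,\hd(J_u),\\
&R^{-1}\|w-a\|_{L^p(B_R)}+\|\nabla w-\nabla a\|_{L^p(B_R)}\le c\,\|e(u)\|_{L^p(B_R)} .
\end{align*}
\end{theorem}

We will glue functions only by cut-off. If $u\in\Ad(U)$, $z\in W^{1,p}(U;\R^d)$, and $0\le\varphi\le1$ is Lipschitz, then by Lemma~\ref{lem:adm}(i) the function $\hat u:=\varphi z+(1-\varphi)u$ lies in $\Ad(U)$, and
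\begin{equation}\label{eq:cut}
e(\hat u)=\varphi e(z)+(1-\varphi)e(u)+\nabla\varphi\odot(z-u),\qquad J_{\hat u}\subset J_u\cap\supp(1-\varphi).
\end{equation}
If $\varphi$ has compact support in $U$, it suffices that $z$ be defined near $\supp\varphi$.

\section{The general strategy}\label{sec:strategy}

Theorem~\ref{th:main} rests on two lemmas. The first gives compactness and the lower bound. It holds for every $K$ and every $d$.

\begin{lemma}\label{lem:lower}
Let $\eps_j\to0$ and suppose that $\F_{\eps_j}(u_j,v_j)+\|u_j\|_{L^p(\Omega)}$ is bounded. Then $v_j\to1$ in $L^1$, and $(u_j)_j$ is precompact in $L^1$. If $u_j\to u$ in $L^1$, then $\F(u,1)\le\liminf_j\F_{\eps_j}(u_j,v_j)$.
\end{lemma}

The second lemma is the core of the paper. It produces smooth approximations whose inelastic strain lies in $K$ everywhere and is negligible wherever the crack has low density.

\begin{lemma}[Smoothing]\label{lem:smooth}
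Suppose that $K$ is unilateral or that $d=2$. There is $\delta_0>0$, depending only on $d$, $p$, and $K$, such that the following holds. Let $\Omega\subset\subset\Omega'$ and $z\in\Ad(\Omega')$, and set
\[
Z_r:=\big\{x\in\Omega:\ \hd(J_z\cap B_{5r}(x))>\delta_0r^{d-1}\big\}.
\]
For small $r>0$ there are $z_r\in C^\infty(\overline\Omega;\R^d)$ and $f_r\in L^p(\Omega;\Sym)$ such that, as $r\to0$,
\begin{itemize}
\item[(i)] $z_r\to z$ and $f_r\to e(z)$ in $L^p(\Omega)$;
\item[(ii)] $e(z_r)-f_r\in K$ in $\Omega$;
\item[(iii)] $\|e(z_r)-f_r\|_{L^p(\Omega\setminus Z_r)}\to0$;
\item[(iv)] $\int_\Omega|e(z_r)|^p\dx$ is $O(r^{1-p})$ if $K$ is unilateral, and $o(r^{-p})$ otherwise;
\item[(v)] if $z=0$ in a neighborhood of $\overline D$, then $z_r=0$ in $D$ for small $r$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:lower} is proved at the end of this section, and Lemma~\ref{lem:smooth} in Sections~\ref{sec:uni} and~\ref{sec:plane}.

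\begin{proof}[Proof of Theorem~\ref{th:main}]
The lower bound is contained in Lemma~\ref{lem:lower}. Let $\F''$ be the $\Gamma$-$\limsup$ of $\F_\eps$, which is lower semicontinuous.

\smallskip
\emph{Step 1 (Functions defined beyond $\Omega$).} Let $\Omega\subset\subset\Omega'$, and let $z\in\Ad(\Omega')$ vanish in a neighborhood of $\overline D$. We claim that
\begin{equation}\label{eq:step1}
\F''(u_0+z,1)\le\int_\Omega\psi(e(u_0+z))\dx+G_c\hd(J_z\cap\overline\Omega).
\end{equation}
Since $\Omega'$ can be shrunk, it is enough to prove this with $\hd(J_z)$ in the last term.

Fix $\theta,\kappa\in(0,1)$ and put $r:=\theta\eps$. By rectifiability there is a set $\Gamma\subset J_z$, a finite disjoint union of compact subsets of $C^1$ hypersurfaces, with $\hd(J_z\setminus\Gamma)\le\kappa$. By \cite[Theorem 2.106]{AFP},
\begin{equation}\label{eq:mink}
\lim_{s\to0}\frac{|\{\dist(\cdot,\Gamma)<s\}|}{2s}=\hd(\Gamma).
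\end{equation}
Choose $T>0$ and $q\in C^1([0,T];[0,1])$ with $q(0)=0$, $q(T)=1$, and $\int_0^T(V(q)+|q'|^2)\dd s\le G_c/2+\kappa$. Extend $q$ by $1$ beyond $T$, and define
\[
v_\eps^1:=q\big((\dist(\cdot,\Gamma)-5r)_+/\eps\big).
\]
By \eqref{eq:mink}, the image of $\eps^{-1}\dx$ under $\dist(\cdot,\Gamma)/\eps$ converges to $2\hd(\Gamma)\dd s$ on $[0,\infty)$. Therefore
\[
\limsup_{\eps\to0}\int_\Omega\Big(\frac{V(v^1_\eps)}\eps+\eps|\nabla v^1_\eps|^2\Big)\dx\le\big(G_c+2\kappa+10\,\theta V(0)\big)\hd(J_z).
\]

Let $Z_r':=Z_r\cap\{\dist(\cdot,\Gamma)\ge5r\}$, and let $x_1,\dots,x_N$ be a maximal subset of $Z_r'$ with mutual distances at least $10r$. The balls $B_{5r}(x_i)$ are disjoint, and each contains a part of $J_z\setminus\Gamma$ of measure at least $\delta_0r^{d-1}$. Hence $N\le\kappa\delta_0^{-1}r^{1-d}$. The function
\[
v_\eps^2:=\min\Big\{1,\ \min_i\,(|\cdot-x_i|-10r)_+/\eps\Big\}
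\]
vanishes on $Z_r'$ and equals $1$ outside $\bigcup_iB_{11\eps}(x_i)$. Its surface energy is at most $CN\eps^{d-1}\le C\kappa\theta^{1-d}$.

We set $v_\eps:=\min\{v_\eps^1,v_\eps^2\}$ and $u_\eps:=u_0+z_r$. Then $v_\eps=0$ on $Z_r$, and $(u_\eps,v_\eps)\to(u_0+z,1)$. For small $\eps$ we have $u_\eps=u_0$ and $v_\eps=1$ in $D$, by (v) and because $J_z$ has positive distance from $D$.

It remains to estimate the bulk energy. Let $\tilde f_r:=f_r$ on $Z_r$ and $\tilde f_r:=e(z_r)$ on $\Omega\setminus Z_r$. By (i) and (iii), $\tilde f_r\to e(z)$ in $L^p(\Omega)$. Moreover,
\[
g(v_\eps)\psi^+(e(u_\eps))+\psi^-(e(u_\eps))\le\psi\big(e(u_0)+\tilde f_r\big)\qquad\text{in }\Omega.
\]
Outside $Z_r$ this holds because $g\le1$. On $Z_r$ it follows from $g(v_\eps)=0$, (ii), and \eqref{eq:mono}. By (iv) and the assumption on $\eta_\eps$, we also have $\eta_\eps\int_\Omega\psi^+(e(u_\eps))\dx\to0$. Altogether,
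\[
\F''(u_0+z,1)\le\int_\Omega\psi(e(u_0+z))\dx+\big(G_c+2\kappa+10\,\theta V(0)\big)\hd(J_z)+C\kappa\theta^{1-d}.
\]
Letting first $\kappa\to0$ and then $\theta\to0$ proves the claim.

\smallskip
\emph{Step 2 (The general case).} Let $\F(u,1)<\infty$, and put $z:=u-u_0\in\Ad(\Omega)$ and $m:=\hd\lfloor J_z$. Take a grid whose faces are $m$-negligible. We choose it so fine that each closed cube meeting $\overline\Omega$ lies in one of the neighborhoods in (H$_4$), with associated vector $n_i$. Given $\kappa>0$, we mollify the characteristic functions of these cubes at a small scale. This gives $\varphi_i\in C_c^\infty(\R^d;[0,1])$, supported in the same neighborhoods, with
\[
\sum_i\varphi_i=1\ \text{ near }\overline\Omega,\qquad\sum_im(\supp\varphi_i)\le m(\Omega)+\kappa .
\]
For small $h>0$ let $z^h:=\sum_i\varphi_i\,z(\cdot+hn_i)$. By (H$_4$) and Lemma~\ref{lem:adm}(i), this function is admissible on a neighborhood of $\overline\Omega$, and it vanishes near $\overline D$. As $h\to0$ we have $z^h\to z$ in $L^p(\Omega)$. Since $\sum_i\nabla\varphi_i=0$, also $e(z^h)\to e(z)$ in $L^p(\Omega)$. Finally,
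\[
\limsup_{h\to0}\hd(J_{z^h}\cap\overline\Omega)\le\limsup_{h\to0}\sum_im(\supp\varphi_i+hn_i)\le\hd(J_u)+\kappa .
\]
By \eqref{eq:step1} and the lower semicontinuity of $\F''$, we get $\F''(u,1)\le\F(u,1)+G_c\kappa$. As $\kappa$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
Almost minimizers $(u_j,v_j)$ have bounded energy, since $(u_0,1)$ is a competitor. We check that $(u_j)_j$ is bounded in $L^p$. This is clear if $\beta>0$. In the other case $z_j:=u_j-u_0$ has compact support in $\Omega$. For $\xi\in\Xi$ we have
\[
e(z_j)\xi\cdot\xi\ge-h_j,\qquad h_j:=\dist(e(u_j),K)+|e(u_0)|,
\]
and $h_j$ is bounded in $L^p(\Omega)$ by (H$_2$). We integrate along the line through $x$ with direction $\xi$, starting from each of its two ends. This bounds $|z_j(x)\cdot\xi|$ by the integral of $h_j\chi_\Omega$ over that line. Hence $\|z_j\cdot\xi\|_{L^p}\le C\|h_j\|_{L^p}$, and $\Xi$ contains a basis of $\R^d$.

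The conclusion now follows from Lemma~\ref{lem:lower}, Fatou's lemma for $\mathcal L$, and the upper bound in Theorem~\ref{th:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
The argument is the usual one, compare \cite{Iur, CCF, CC}. We may assume that the energies converge. Since $\int_\Omega V(v_j)\dx\to0$, we have $v_j\to1$ in $L^1$. For $A\subset\Omega$ open let
\[
S_j(A):=\int_A\Big(\frac{V(v_j)}{\eps_j}+\eps_j|\nabla v_j|^2\Big)\dx\ \ge\ 2\int_A\sqrt{V(v_j)}\,|\nabla v_j|\dx .
\]

\emph{Step 1 (Compactness and bulk energy).} Fix $t\in(0,1)$. By the coarea formula there are $t_j\in(t,\frac{1+t}2)$ such that the sets $P_j:=\{v_j\le t_j\}$ have bounded perimeter in $\Omega$. Moreover $|P_j|\to0$. On $\Omega\setminus P_j$ the bulk density is at least $g(t)\psi(e(u_j))$. Thus Theorem~\ref{th:comp} applies to $u_j\chi_{\Omega\setminus P_j}$, and $u_j\chi_{P_j}\to0$ in $L^1$. This gives precompactness. If $u_j\to u$ in $L^1$, it also gives $u\in GSBD^p\cap L^p$ and $e(u_j)\chi_{\Omega\setminus P_j}\rightharpoonup e(u)$. By convexity, the lower limit of the bulk energies is at least $g(t)\int_\Omega\psi(e(u))\dx$. We then let $t\to1$.

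\emph{Step 2 (The constraint).} Clearly $u=u_0$ in $D$. For $0\le\varphi\in C_c^\infty(\Omega)$, integration by parts gives
\[
M_u(\varphi)=-\lim_j\int_\Omega\big(\nabla\varphi\odot u_j+\varphi\,e(u_j)\chi_{\Omega\setminus P_j}\big)\dx=\lim_j\int_{P_j}\varphi\,e(u_j)\dx .
\]
By (H$_2$), the last integral has distance at most $C|P_j|^{1-1/p}$ from $K$. Hence $u\in\Ad(\Omega)$.

\emph{Step 3 (Surface energy).} Fix $A$ open, $\xi\in\Sd$, and $\kappa>0$. Pass to a subsequence along which $S_j(A)$ tends to its lower limit and $(u_j,v_j)$ converges in $L^1$ on a.e.\ line of direction $\xi$. On such a line, consider the one-dimensional surface energy plus $\kappa\int g(v_j)|e(u_j)\xi\cdot\xi|^p$, and take a subsequence realizing its lower limit, which we may assume finite.

In every neighborhood of a jump point of the slice of $u\cdot\xi$, the infimum of $v_j$ tends to $0$. Otherwise a subsequence of the slices of $u_j\cdot\xi$ would be bounded in $W^{1,p}$ there. Since $v_j\to1$, Young's inequality shows that each jump point contributes at least $G_c$. Fatou's lemma, the area formula, and $\kappa\to0$ give
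\[
\liminf_jS_j(A)\ge G_c\int_{A\cap J_u^\xi}|\nu_u\cdot\xi|\dd\hd .
\]
For a.e.\ $\xi$ we have $\hd(J_u\setminus J_u^\xi)=0$. The left-hand side is superadditive on disjoint open sets, so we may choose $\xi$ locally close to $\nu_u$. This yields $\liminf_jS_j(\Omega)\ge G_c\hd(J_u)$.
\end{proof}

\section{Unilateral cones}\label{sec:uni}

In this section $K$ satisfies \eqref{eq:uni}. Constants may depend on $d$, $p$, and $\Xi$. We fix $\xi_1,\dots,\xi_k\in\Xi$ such that the matrices $\xi_i\otimes\xi_i$ span $\Sym$. Then
\begin{equation}\label{eq:span}
|M|\le C\sum_{i=1}^kM\xi_i\cdot\xi_i\qquad\text{for }M\in K .
\end{equation}
We first show that an admissible displacement is controlled everywhere by its values on any large set.

\begin{lemma}[Pointwise bound]\label{lem:point}
There is $\delta_1>0$ such that, if $u\in\Ad(B_1)$ and $|\omega|\le\delta_1$, then for a.e.\ $x\in B_{3/4}$
\[
|u(x)|\le C\int_{B_1\setminus\omega}|u|\dd y+C\int_{B_1}\frac{|e(u)(y)|}{|x-y|^{d-1}}\dd y .
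\]
\end{lemma}

\begin{proof}
By \eqref{eq:uni} and \eqref{eq:moll} we have $\partial_\xi(\xi\cdot u*\rho_r)\ge-|e(u)|*\rho_r$ for $\xi\in\Xi$. We integrate along segments, let $r\to0$, and use Fubini's theorem. For a.e.\ $x\in B_{3/4}$ and a.e.\ $(\xi,t)\in\Xi\times(0,\frac14)$ we obtain
\begin{equation}\label{eq:two}
u(x-t\xi)\cdot\xi-I(\xi)\le u(x)\cdot\xi\le u(x+t\xi)\cdot\xi+I(\xi),
\end{equation}
where $I(\xi):=\int_{-1/4}^{1/4}|e(u)|(x+s\xi)\dd s$.

Fix such a point $x$. Let $\Xi_x$ be the set of $\xi\in\Xi$ for which, for both signs, the set $\{t\in(\frac18,\frac14):x\pm t\xi\notin\omega\}$ has length at least $\frac1{16}$. Polar coordinates give $\hd(\Xi\setminus\Xi_x)\le C|\omega|$. Since $\Xi$ is open, for $\delta_1$ small we therefore have
\[
|b|\le C\int_{\Xi_x}|b\cdot\xi|\dd\hd(\xi)\qquad\text{for all }b\in\R^d .
\]
For a.e.\ $\xi\in\Xi_x$, we average each inequality in \eqref{eq:two} over the corresponding set of $t$ and find
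\[
|u(x)\cdot\xi|\le16\int_{\{1/8<|t|<1/4\}}(|u|\chi_{B_1\setminus\omega})(x+t\xi)\dd t+I(\xi).
\]
Integrating over $\Xi_x$ and returning to Cartesian coordinates proves the lemma.
\end{proof}

Together with Theorem~\ref{th:korn} this gives our main estimate. Set
\[
\gamma:=\frac{d(p-1)}{p(d-1)},\qquad p_1:=\frac{pd}{d-1}>p .
\]

\begin{theorem}[Korn inequality under a unilateral constraint]\label{th:unikorn}
There is $\delta_0>0$ with the following property. Let $u\in\Ad(B_1)$ with $\hd(J_u)\le\delta_0$, and let $a$ be the rigid motion of Theorem~\ref{th:korn}. Then
\begin{align}
\|u-a\|_{L^{p_1}(B_{3/4})}&\le C\|e(u)\|_{L^p(B_1)},\label{eq:k1}\\
\int_{J_u\cap B_{1/2}}|[u]\odot\nu_u|\dd\hd&\le C\big(\hd(J_u)\big)^\gamma\|e(u)\|_{L^p(B_1)}.\label{eq:k2}
\end{align}
Estimate \eqref{eq:k2} holds with the same constant for the balls $B_{R/2}$ and $B_R$, provided that $\hd(J_u)\le\delta_0R^{d-1}$.
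\end{theorem}

\begin{proof}
Let $\omega$ and $w$ be as in Theorem~\ref{th:korn}. For $\delta_0$ small we have $|\omega|\le\delta_1$. We apply Lemma~\ref{lem:point} to $u-a$. Since $u=w$ outside $\omega$, the first term is at most $C\|e(u)\|_{L^p}$. The second is estimated in $L^{p_1}$ by Young's convolution inequality, because $\frac1p-\frac1{p_1}<\frac1d$. This proves \eqref{eq:k1}.

Take $\varphi\in C_c^\infty(B_{3/4};[0,1])$ with $\varphi=1$ on $B_{1/2}$. We have $M_w=0$, while $u=w$ and $e(u)=e(w)$ a.e.\ outside $\omega$. Hence
\[
\int\varphi\dd\mathrm E^ju=M_u(\varphi)-M_w(\varphi)=-\int_\omega\big(\nabla\varphi\odot(u-w)+\varphi\,(e(u)-e(w))\big)\dx .
\]
By \eqref{eq:k1} and Theorem~\ref{th:korn}, the integrand is bounded in $L^p$ by $C\|e(u)\|_{L^p}$. By \eqref{eq:span}, no cancellation occurs on the left-hand side. H\"older's inequality thus gives
\[
|\mathrm E^ju|(B_{1/2})\le C\Big|\int\varphi\dd\mathrm E^ju\Big|\le C|\omega|^{1-1/p}\|e(u)\|_{L^p},
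\]
and \eqref{eq:k2} follows from the bound on $|\omega|$. The last assertion holds because both sides of \eqref{eq:k2} scale in the same way.
\end{proof}

\begin{remark}\label{rem:rod}
Some condition on $K$ is needed when $d\ge3$. Let $u=t\,e_d$ on the rod $\{x_1^2+\dots+x_{d-1}^2<s^2\}$ and $u=0$ elsewhere. Then $e(u)=0$, $[u]\cdot\nu_u=0$, and $\hd(J_u\cap B_1)\le Cs^{d-2}$. So \eqref{eq:k2} fails for the cones $\{\tr M\ge0\}$ and $\{\tr M=0\}$. We make no claim about cones that are not unilateral in dimension $d\ge3$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:smooth} for unilateral $K$]
We take $z_r:=z*\rho_r$ and $f_r:=e(z)*\rho_r$. Properties (i) and (v) are immediate, and (ii) is \eqref{eq:moll}. Note that $e(z_r)-f_r=\mathrm E^jz*\rho_r$.

\emph{Proof of {\rm(iii)}.} Let $j_r(x):=r^{1-d}\hd(J_z\cap B_{2r}(x))$. For $x\in\Omega\setminus Z_r$ we have $j_r(x)\le\delta_0$, so we may apply \eqref{eq:k2} on $B_{2r}(x)$. Since $(d-1)\gamma p=d(p-1)$, we get
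\[
|\mathrm E^jz*\rho_r|^p(x)\le Cr^{-dp}\big(|\mathrm E^jz|(B_r(x))\big)^p\le C\min\{j_r(x),\delta_0\}^{\gamma p}\ r^{-d}\int_{B_{2r}(x)}|e(z)|^p\dd y .
\]
The local averages of $|e(z)|^p$ converge in $L^1(\Omega)$, so they are equiintegrable. The factor in front of them is bounded. It tends to $0$ in measure, because $\int_\Omega j_r\dx\le Cr\hd(J_z)$. This proves (iii).

\emph{Proof of {\rm(iv)}.} Fix $\xi\in\{\xi_1,\dots,\xi_k\}$. Consider the nonnegative measure $\sigma:=(\mathrm E^jz)\xi\cdot\xi$, and let $\lambda_r:=\sigma*\rho_r$. By \eqref{eq:span} it suffices to show that $\int_\Omega\lambda_r^p\dx\le Cr^{1-p}$.

Take $\zeta\in C_c^\infty(\Omega';[0,1])$ equal to $1$ near $\overline\Omega$, and for $y\in\xi^\perp$ set
\[
m_r(y):=\int_\R(\zeta\lambda_{4r})(y+s\xi)\dd s .
\]
We have $\lambda_{4r}=\partial_\xi(\xi\cdot z*\rho_{4r})-(e(z)*\rho_{4r})\xi\cdot\xi$. Integrating by parts along the line, we obtain
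\[
m_r(y)\le C\int_\R\Big(\chi_{\supp\zeta}\,\big(|z|+|e(z)|\big)*\rho_{4r}\Big)(y+s\xi)\dd s .
\]
Hence $m_r$ is bounded in $L^p(\xi^\perp)$, uniformly in $r$.

For $x\in\Omega$ and $|s|\le r$ we have $\lambda_r(x)\le Cr^{-d}\sigma(B_{2r}(x+s\xi))\le C\lambda_{4r}(x+s\xi)$. Therefore, on the intersection of $\Omega$ with the line $y+\R\xi$,
\[
\sup\lambda_r\le\frac{C\,m_r(y)}r\qquad\text{and}\qquad\int\lambda_r\dd s\le C\,m_r(y).
\]
It follows that $\int_\Omega\lambda_r^p\dx\le Cr^{1-p}\int_{\xi^\perp}m_r^p\dd\hd\le Cr^{1-p}$.
\end{proof}

\section{The planar case}\label{sec:plane}

Here $d=2$ and $K$ is arbitrary. We construct cut-off functions whose gradient vanishes on the exceptional set of Korn's inequality.

\begin{lemma}\label{lem:circles}
There is $C_1=C_1(p)$ with the following property. Let $u\in GSBD^p(B_R)$, let $\omega$ be as in Theorem~\ref{th:korn}, and let $0<s<t<R$ with $t-s\ge C_1\mathcal H^1(J_u)$. Then there is a Lipschitz function $0\le\varphi\le1$ with $\varphi=1$ in $B_s$, $\varphi=0$ outside $B_t$, $|\nabla\varphi|\le2/(t-s)$, and $\nabla\varphi=0$ a.e.\ in $\omega$.
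\end{lemma}

\begin{proof}
Let $N:=\{\tau\in(0,R):\mathcal H^1(\omega\cap\partial B_\tau)>0\}$. The radii $\tau$ for which $\partial B_\tau$ meets $\partial^*\omega$ form a set of length at most $\mathcal H^1(\partial^*\omega)$. For almost every other radius, $\chi_\omega$ is a.e.\ constant on $\partial B_\tau$. This follows by slicing in polar coordinates, see \cite[Theorem 3.108]{AFP}. The radii for which the constant is $1$ form a set of length at most $(|\omega|/\pi)^{1/2}$. Thus $|N|\le C\mathcal H^1(J_u)\le(t-s)/2$ if $C_1$ is large. With $I:=(s,t)\setminus N$, the function $\varphi(x):=|I\cap(|x|,\infty)|/|I|$ has the required properties.
\end{proof}

\begin{lemma}[Removing the cracks from a disc]\label{lem:remove}
There is $\delta_0>0$ with the following property. Let $u\in\Ad(\Omega')$, and let $B=B_R(x_0)\subset\Omega'$ satisfy $\mathcal H^1(J_u\cap B)\le\delta_0R$. Then there is $\hat u\in\Ad(\Omega')$ such that $\hat u=u$ outside $B$, $\hat u\in W^{1,p}(B_{R/2}(x_0);\R^2)$, $J_{\hat u}\subset J_u$ up to a null set, and
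\begin{align}
\|e(\hat u)-e(u)\|_{L^p(B)}&\le C\|e(u)-A\|_{L^p(B)},\label{eq:r1}\\
\|\hat u-u\|_{L^p(B)}&\le C\|u-b\|_{L^p(B)}+CR\|e(u)\|_{L^p(B)}.\label{eq:r2}
\end{align}
Here $A$ and $b$ are the averages of $e(u)$ and $u$ on $B$. On every open set where $u$ is of class $W^{1,p}$, so is $\hat u$. If $\mathcal H^1(J_u\cap B)=0$, then $\hat u=u$.
\end{lemma}

\begin{proof}
We apply Theorem~\ref{th:korn} to $u-Ax$ on $B$ and add $Ax$ back. This gives $w\in W^{1,p}(B;\R^2)$ with $w=u$ outside $\omega$ and $\|e(w)-A\|_{L^p(B)}\le C\|e(u)-A\|_{L^p(B)}$. For $\delta_0$ small we have $|\omega|\le|B|/2$, and Lemma~\ref{lem:circles} applies with $s=R/2$ and $t=3R/4$. Let $\hat u:=\varphi w+(1-\varphi)u$.

Since $\nabla\varphi\odot(w-u)=0$ a.e., formula \eqref{eq:cut} gives $e(\hat u)-e(u)=\varphi(e(w)-e(u))$. This proves \eqref{eq:r1}. The $L^p(B)$-norm of an affine map is controlled by its $L^p$-norm on any subset of measure at least $|B|/2$. Together with the Korn--Poincar\'e inequality for $w$, this yields
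\[
\|w-b\|_{L^p(B)}\le C\|w-b\|_{L^p(B\setminus\omega)}+CR\|e(w)\|_{L^p(B)},
\]
and \eqref{eq:r2} follows. The other assertions are clear from the definition of $\hat u$ and from \eqref{eq:cut}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth} for $d=2$]
We may assume that $K$ is not unilateral. Consider the discs $B_{4r}(x_i)$ with $x_i\in r\mathbb Z^2$ and $\dist(x_i,\Omega)<r$. Call such a disc \emph{good} if $\mathcal H^1(J_z\cap B_{4r}(x_i))\le\delta_0r$. We sort the good discs into $64$ families, according to the class of $x_i$ modulo $8r\mathbb Z^2$. The discs in each family are disjoint.

Starting from $z^0_r:=z$, we obtain $z^l_r$ from $z^{l-1}_r$ by applying Lemma~\ref{lem:remove} in all discs of the $l$-th family. This is possible at every stage, because the jump set never grows. The final function $\tilde z_r:=z_r^{64}$ lies in $\Ad(\Omega')$. It is of class $W^{1,p}$ in $B_{2r}(x_i)$ for every good disc, and it equals $z$ at distance greater than $8r$ from $J_z$.

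We claim that $z^l_r\to z$ and $e(z^l_r)\to e(z)$ in $L^p(\Omega')$ as $r\to0$, for every $l$. Indeed, suppose that a family of functions converges in $L^p$ as $r\to0$. Then the $p$-th powers of its $L^p$-deviations from the average, summed over disjoint discs of radius $4r$, tend to $0$. The claim thus follows from \eqref{eq:r1}--\eqref{eq:r2} by induction on $l$.

We now set $z_r:=\tilde z_r*\rho_r$ and $f_r:=e(\tilde z_r)*\rho_r$. Then (i) and (v) hold, and (ii) is \eqref{eq:moll}. Let $x\in\Omega\setminus Z_r$, and let $x_i$ be a nearest lattice point. Then $B_{4r}(x_i)\subset B_{5r}(x)$ is good, and $B_r(x)\subset B_{2r}(x_i)$. Hence $e(z_r)(x)=f_r(x)$, which gives (iii). Finally, since $\int\nabla\rho_r\dx=0$,
\[
r\|\nabla z_r\|_{L^p(\Omega)}\le C\|\tilde z_r-z\|_{L^p(\Omega')}+C\sup_{|h|\le r}\|z(\cdot+h)-z\|_{L^p(\Omega)}\to0 .
\]
This is (iv).
\end{proof}

\section{The jump set of minimizers}\label{sec:strong}

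In this section $p=2$, $\psi$ is a positive definite quadratic form, and either $K$ is unilateral or $d=2$. We follow the scheme of \cite{DGCL}. Two things change under the constraint. Competitors must be built by \eqref{eq:cut}. Also, a ball cannot be excised, so the usual upper bound $\G(u,B_R)\le CR^{d-1}$ is not available and we do without it.

\begin{lemma}[Decay]\label{lem:decay}
There is $C_0>0$ such that for every $\tau\in(0,\frac18)$ there is $\delta(\tau)>0$ with the following property. If $u$ is a local minimizer in $U$, $B_R(x)\subset U$, and $\hd(J_u\cap B_R(x))\le\delta(\tau)R^{d-1}$, then
\[
\G(u,B_{\tau R}(x))\le C_0\tau^d\,\G(u,B_R(x)).
\]
\end{lemma}

\begin{proof}
Suppose that the claim fails for some $\tau$, with a constant $C_0$ to be fixed below. The class $\Ad$ is invariant under dilations and under multiplication by positive constants. After rescaling we thus find $b_j>0$ and local minimizers $u_j\in\Ad(B_1)$ of
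\[
\G_j(u,A):=\int_A\psi(e(u))\dx+b_j\hd(J_u\cap A)
\]
such that $\G_j(u_j,B_1)=1$, $\G_j(u_j,B_\tau)>C_0\tau^d$, and $\hd(J_{u_j})\to0$.

Let $\omega_j$, $w_j$, $a_j$ be given by Theorem~\ref{th:korn}. Subtracting $a_j$, we may assume $a_j=0$. Along a subsequence, $w_j\rightharpoonup w$ in $H^1(B_1)$ and $w_j\to w$ in $L^2(B_1)$, and the measures $m_j:=\G_j(u_j,\cdot)$ converge weakly$^*$ to a measure $m$ on $B_1$. Since $|\omega_j|\to0$, we have $e(u_j)\chi_{B_1\setminus\omega_j}\rightharpoonup e(w)$ in $L^2$. Hence
\begin{equation}\label{eq:lsc}
\int_{B_s}\psi(e(w))\dx\le\liminf_jm_j(B_s)\qquad\text{for }0<s<1 .
\end{equation}

Fix $0<s<t<\frac34$ with $m(\partial B_s)=0$, and let $z\in H^1(B_1;\R^d)$ agree with $w$ outside $B_s$. We choose Lipschitz functions $0\le\varphi_j\le1$, equal to $1$ in $B_s$ and to $0$ outside $B_t$, such that
\begin{equation}\label{eq:err}
\nabla\varphi_j\odot(z-u_j)\to0\qquad\text{in }L^2(B_1).
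\end{equation}
If $K$ is unilateral, a fixed cut-off function will do. Indeed, $u_j\to w$ in measure and $u_j$ is bounded in $L^{p_1}(B_{3/4})$ by \eqref{eq:k1}, so $u_j\to w$ in $L^2(B_{3/4})$. If $d=2$, we take $\varphi_j$ from Lemma~\ref{lem:circles} for $j$ large. The expression in \eqref{eq:err} then equals $\nabla\varphi_j\odot(w-w_j)$, which tends to $0$.

We compare $u_j$ with $\varphi_jz+(1-\varphi_j)u_j$. By \eqref{eq:cut} and \eqref{eq:err},
\[
\limsup_jm_j(B_s)\le\int_{B_s}\psi(e(z))\dx+C\,m(\overline{B_t}\setminus B_s)+C\int_{B_t\setminus B_s}|e(w)|^2\dx .
\]
Letting $t\downarrow s$ we obtain
\begin{equation}\label{eq:usc}
\limsup_jm_j(B_s)\le\int_{B_s}\psi(e(z))\dx .
\end{equation}

By \eqref{eq:lsc} and \eqref{eq:usc} with some $s>\frac12$, the function $w$ minimizes $\int\psi(e(\cdot))\dx$ in $B_{1/2}$ for its own boundary values. So it solves the system of linear elasticity there. Since $\|w\|_{H^1(B_1)}\le C$, interior estimates give $|e(w)|\le C$ in $B_{1/4}$. Now \eqref{eq:usc} with $z=w$ and $s\in(\tau,2\tau)$ yields $\limsup_jm_j(B_\tau)\le C_2\tau^d$, where $C_2$ depends only on $d$ and $\psi$. This is a contradiction for $C_0:=2C_2$.
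\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Fix $\tau\in(0,\frac18)$ with $C_0\tau\le\frac12$, and let $\delta:=G_c\,\delta(\tau)$. Let $\mathcal R$ be the set of points $x\in U$ such that $\G(u,B_R(x))<\delta R^{d-1}$ for some ball $B_R(x)\subset U$. This set is open. For such a ball, Lemma~\ref{lem:decay} and induction give
\[
\G(u,B_{\tau^kR}(x))\le2^{-k}\delta\,(\tau^kR)^{d-1}\qquad\text{for all }k\in\mathbb N .
\]
So $J_u$ has $(d-1)$-density zero at every point of $\mathcal R$, and by rectifiability $\hd(J_u\cap\mathcal R)=0$.

Theorem~\ref{th:korn} now shows that $u\in H^1_{\rm loc}(\mathcal R;\R^d)$. All smooth compactly supported variations are admissible, so $u$ solves the system of linear elasticity in $\mathcal R$ and is smooth there. In particular $\overline{J_u}\cap\mathcal R=\emptyset$. The same argument gives smoothness in $U\setminus\overline{J_u}$.

Finally, the measure $\G(u,\cdot)$ has $(d-1)$-density zero at $\hd$-a.e.\ point of $U\setminus J_u$, by the density theorems in \cite[Section 2.9]{AFP}. All these points belong to $\mathcal R$. Hence $\hd(U\cap\overline{J_u}\setminus J_u)=0$.
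\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} G.~Alberti and L.~Ambrosio, \emph{A geometrical approach to monotone functions in $\R^n$}, Math. Z. 230 (1999).

\bibitem{ACD} L.~Ambrosio, A.~Coscia, and G.~Dal Maso, \emph{Fine properties of functions with bounded deformation}, Arch. Ration. Mech. Anal. 139 (1997).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, and D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AT} L.~Ambrosio and V.~M.~Tortorelli, \emph{Approximation of functionals depending on jumps by elliptic functionals via $\Gamma$-convergence}, Comm. Pure Appl. Math. 43 (1990).

\bibitem{AMM} H.~Amor, J.-J.~Marigo, and C.~Maurini, \emph{Regularized formulation of the variational brittle fracture with unilateral contact: numerical experiments}, J. Mech. Phys. Solids 57 (2009).

\bibitem{BFM} B.~Bourdin, G.~A.~Francfort, and J.-J.~Marigo, \emph{Numerical experiments in revisited brittle fracture}, J. Mech. Phys. Solids 48 (2000).

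\bibitem{BCGN} D.~Bucur, A.~Chambolle, A.~Giacomini, and M.~Nahon, \emph{A free discontinuity approach to optimal profiles in Stokes flows}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire.

\bibitem{CCS} F.~Cagnetti, A.~Chambolle, and L.~Scardia, \emph{Korn and Poincar\'e--Korn inequalities for functions with a small jump set}, Math. Ann. 383 (2022).

\bibitem{Cha} A.~Chambolle, \emph{An approximation result for special functions with bounded deformation}, J. Math. Pures Appl. 83 (2004).

\bibitem{CCF} A.~Chambolle, S.~Conti, and G.~A.~Francfort, \emph{Approximation of a brittle fracture energy with a constraint of non-interpenetration}, Arch. Ration. Mech. Anal. 228 (2018).

\bibitem{CCI} A.~Chambolle, S.~Conti, and F.~Iurlano, \emph{Approximation of functions with small jump sets and existence of strong minimizers of Griffith's energy}, J. Math. Pures Appl. 128 (2019).

\bibitem{CC} A.~Chambolle and V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019).

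\bibitem{CDZ} S.~Conti, J.~Diermeier, and B.~Zwicknagl, \emph{Deformation concentration for martensitic microstructures in the limit of low volume fraction}, Calc. Var. Partial Differential Equations 56 (2017).

\bibitem{CFI1} S.~Conti, M.~Focardi, and F.~Iurlano, \emph{Integral representation for functionals defined on $SBD^p$ in dimension two}, Arch. Ration. Mech. Anal. 223 (2017).

\bibitem{CFI2} S.~Conti, M.~Focardi, and F.~Iurlano, \emph{Existence of strong minimizers for the Griffith static fracture model in dimension two}, Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire 36 (2019).

\bibitem{CS} S.~Conti and B.~Schweizer, \emph{Rigidity and Gamma convergence for solid-solid phase transitions with $SO(2)$ invariance}, Comm. Pure Appl. Math. 59 (2006).

\bibitem{CFS} V.~Crismale, M.~Friedrich, and F.~Solombrino, \emph{Integral representation for energies in linear elasticity with surface discontinuities}, arXiv preprint (2020); Adv. Calc. Var. 15 (2022).

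\bibitem{DM} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013).

\bibitem{DGCL} E.~De Giorgi, M.~Carriero, and A.~Leaci, \emph{Existence theorem for a minimum problem with free discontinuity set}, Arch. Ration. Mech. Anal. 108 (1989).

\bibitem{DLM} L.~De Lorenzis and C.~Maurini, \emph{Nucleation under multi-axial loading in variational phase-field models of brittle fracture}, Int. J. Fract. 237 (2022).

\bibitem{FM} G.~A.~Francfort and J.-J.~Marigo, \emph{Revisiting brittle fracture as an energy minimization problem}, J. Mech. Phys. Solids 46 (1998).

\bibitem{FRC} F.~Freddi and G.~Royer-Carfagni, \emph{Regularized variational theories of fracture: a unified approach}, J. Mech. Phys. Solids 58 (2010).

\bibitem{Iur} F.~Iurlano, \emph{A density result for $GSBD$ and its application to the approximation of brittle fracture energies}, Calc. Var. Partial Differential Equations 51 (2014).

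\bibitem{JL} R.~L.~Jerrard and A.~Lorent, \emph{On multiwell Liouville theorems in higher dimension}, arXiv:0802.0850.

\bibitem{LRC} G.~Lancioni and G.~Royer-Carfagni, \emph{The variational approach to fracture mechanics. A practical application to the French Panth\'eon in Paris}, J. Elasticity 95 (2009).

\bibitem{MWH} C.~Miehe, F.~Welschinger, and M.~Hofacker, \emph{Thermodynamically consistent phase-field models of fracture: variational principles and multi-field FE implementations}, Internat. J. Numer. Methods Engrg. 83 (2010).

\end{thebibliography}

\end{document}
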